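\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\title[The weak order of generalized Fujiwara schemes for H\"older data]{The sharp weak order of generalized Fujiwara schemes for H\"older vector fields and H\"older test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\providecommand{\N}{\mathbf{N}}
\providecommand{\R}{\mathbf{R}}
\providecommand{\Z}{\mathbf{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{abstract}
Generalized Fujiwara schemes extrapolate the Ninomiya-Victoir scheme to weak order $2m$ for smooth data. We show that for vector fields of class $C^\gamma$, $\gamma\ge2$, and test functions of class $C^\alpha$, $\alpha>0$, their order is $\min\{2m,\alpha\gamma/2,(\gamma+1)/2\}$. The order $2m$ is attained when it is strictly the smallest of the three numbers; otherwise our bound loses an arbitrarily small power of the step size. No ellipticity, H\"ormander or UFG condition is assumed. Examples show that none of the three numbers can be increased.
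\end{abstract}
\maketitle

\section{Introduction}

Let $B^1,\dots,B^d$ be independent Brownian motions, put $B^0_t:=t$, and let $V_0,\dots,V_d$ be vector fields on $\R^N$. We write $P_tg(x):=E[g(X(t,x))]$ for the semigroup of the Stratonovich equation
\begin{equation}\label{sde}
X(t,x)=x+\sum_{i=0}^d\int_0^tV_i(X(s,x))\circ dB^i_s,
\end{equation}
and $P^{(i)}_t$ for the semigroup obtained by keeping only the $i$-th summand. For $\theta\in\N$ set
\[
\overrightarrow{Q_t^{[\theta]}}:=\bigl(P^{(0)}_{t/\theta}\cdots P^{(d)}_{t/\theta}\bigr)^\theta,\qquad
\overleftarrow{Q_t^{[\theta]}}:=\bigl(P^{(d)}_{t/\theta}\cdots P^{(0)}_{t/\theta}\bigr)^\theta,\qquad
Q_t^{[\theta]}:=\tfrac12\bigl(\overrightarrow{Q_t^{[\theta]}}+\overleftarrow{Q_t^{[\theta]}}\bigr).
\]
Iterating $Q^{[\theta]}_t$ gives a version of the Ninomiya-Victoir scheme \cite{NV}. Fix $T>0$ and distinct numbers $\theta_1,\dots,\theta_m\in\N$. The \emph{generalized Fujiwara scheme} is
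\begin{equation}\label{scheme}
Q_{T,n}:=\sum_{i=1}^mf_{\theta_i}\bigl(Q^{[\theta_i]}_{T/n}\bigr)^n,\qquad\text{where}\quad
\sum_{i=1}^mf_{\theta_i}=1,\quad\sum_{i=1}^mf_{\theta_i}\theta_i^{-2l}=0\quad(1\le l<m).
\end{equation}
We measure regularity in the following scale.

\begin{defi}[H\"older classes]
For $\alpha>0$ let $k$ be the integer with $k<\alpha\le k+1$. The space $C^\alpha$ consists of the functions whose derivatives of order $0,\dots,k$ are bounded and whose derivatives of order $k$ are uniformly H\"older continuous with exponent $\alpha-k$. Its usual norm is denoted by $\|\cdot\|_{C^\alpha}$. In particular $C^1$ is the space of bounded Lipschitz functions.
\end{defi}

Extending the sixth order scheme of T.~Fujiwara \cite{Fujiwara}, K.~Oshima, J.~Teichmann and D.~Velu\v{s}\v{c}ek \cite[Theorem 4]{OTV} prove for $V_i\in C_b^\infty$ that
\[
\|P_Tg-Q_{T,n}g\|_\infty\le\frac{C}{n^{2m}}\|g\|_{C^k},\qquad k=2(2m+1)(d+1)\sum_{i=1}^m\theta_i .
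\]
Other results of arbitrary order for degenerate equations also ask for many derivatives. I.~Gy\"ongy and N.~Krylov \cite{GK} accelerate splitting methods to order $l$ in $L^p$ using $4l$ derivatives of the coefficients and of the initial value, and A.~Alfonsi and V.~Bally \cite{AB} reach every order for smooth data by means of random grids. For smooth vector fields, irregular test functions have been treated under conditions on the Lie brackets: see \cite{BT} and \cite{Rey} for uniform H\"ormander conditions and \cite{Kusuoka} for the UFG condition. For the Euler scheme with irregular coefficients and non-degenerate noise we refer to \cite{KM}.

In this paper we determine how the order of \eqref{scheme} depends jointly on the regularity of the vector fields and of the test function, with no condition on the brackets. We take $V_i\in C^\gamma$ with $\gamma\ge2$, so that the It\^o form of \eqref{sde} has Lipschitz coefficients, and $g\in C^\alpha$ with $\alpha>0$. Put
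\[
\beta_*:=\min\Bigl\{\frac{\alpha\gamma}2,\ \frac{\gamma+1}2\Bigr\}.
\]
Our main result is Theorem \ref{theo:main} in Section \ref{sec:order}. It says that for every $0<\beta<\beta_*$
\[
\|P_Tg-Q_{T,n}g\|_\infty\le\frac{C}{n^{\min\{2m,\beta\}}}\|g\|_{C^\alpha},
\]
where $C$ depends on the vector fields only through their $C^\gamma$ norms. Conversely, Theorem \ref{theo:lower} provides, for $d\ge2$, $N\ge3$ and all $\alpha$ and $\gamma$, data whose error is at least $c\,n^{-\min\{2m,\beta_*\}}$. Thus the full order $2m$ holds if
\[
\alpha\gamma>4m\quad\text{and}\quad\gamma>4m-1,
\]
and it can fail as soon as one of these inequalities is strictly reversed. When $\beta_*\le2m$ we do not decide whether the endpoint $\beta=\beta_*$ is admissible.

The proof mollifies the vector fields at a scale slightly above $n^{-1/2}$. For the mollified system we show that the scheme is smooth along all Lie brackets, at a scale which still exceeds $n^{-1/2}$. As a consequence it is extremely close to a polynomial in $1/n$ on each dyadic range of $n$, and these polynomials can be patched together. Several ingredients are borrowed. The error expansion for smooth data goes back to \cite{TT} and \cite{GK}, and coefficients are mollified for a similar purpose in \cite{KM}. Lemma \ref{lem:strat} reflects the cancellation in Stratonovich integrals found by T.~Lyons and W.~Zheng \cite{LZ}, and we prove it by an exponential perturbation as in \cite{Davies}. Passing from flows to their commutators is the idea of L.~H\"ormander \cite{Hormander}. Describing regularity by growth exponents is customary for Colombeau algebras \cite{Ober}, and the patching argument is of the type used in \cite{Campanato}.

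Section 2 collects algebraic and probabilistic prerequisites. Section 3 contains the smoothing estimates, from which Section 4 derives the main theorem. The lower bounds are the subject of Section 5. Two auxiliary lemmas are proved in the appendix.

\section{Algebraic and probabilistic prerequisites}

Until the proof of Theorem \ref{theo:main} all vector fields belong to $C_b^\infty$, and the point is to control the constants. We fix $\theta$ and write $h:=T/n$ and $Q:=Q^{[\theta]}_h$.

\subsection{The expansion for smooth data}
On functions of time and space consider
\[
D:=\partial_t-V_0,\qquad L:=\frac12\sum_{i=1}^dV_i^2 .
\]
A \emph{monomial} $M$ is a product of letters $D,V_1,\dots,V_d$. Its weight $|M|$ is obtained by counting $2$ for each $D$ and $1$ for each other letter. In noncommutative polynomials in $a_0,\dots,a_d$ we always substitute $a_0=-D$ and $a_i=V_i^2/2$.

Let $\|\cdot\|$ be the supremum norm, or the Hilbert norm of Section 3. In both cases all $P^{(i)}_t$ are contractions. Let $\Pi=P^{(i_1)}_{h\lambda_1}\cdots P^{(i_J)}_{h\lambda_J}$ with $\lambda_j\in[0,1]$, let $s$ be the total time of the factors $P^{(0)}$ in $\Pi$, and let $\pi_j$ be the part of degree $j$ of $\exp(\lambda_1a_{i_1})\cdots\exp(\lambda_Ja_{i_J})$. Then for smooth $w$
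\begin{equation}\label{taylor}
\Bigl\|\Pi\,w(t-s)-\sum_{j=0}^Kh^j(\pi_jw)(t)\Bigr\|\le C_{J,K}\,h^{K+1}\max_{|M|=2K+2}\ \sup_{t-s\le t'\le t}\|Mw(t')\| .
\end{equation}
Indeed, $-D$ generates the semigroup $w\mapsto P^{(0)}_sw(\cdot-s)$. Expand the rightmost factor to order $K$, apply to each resulting term of degree $j$ the expansion of the next factor to order $K-j$, and so on. Every remainder is an average of contractions applied to some $Mw$ with $|M|=2K+2$.

Let $q_j$ be the part of degree $j$ of
\[
q^{[\theta]}:=\tfrac12\bigl(e^{a_0/\theta}\cdots e^{a_d/\theta}\bigr)^\theta+\tfrac12\bigl(e^{a_d/\theta}\cdots e^{a_0/\theta}\bigr)^\theta ,
\]
so that $q_0=1$ and $q_1=L-D$. Define $u_l(t)=E_l(t)g=E^{[\theta]}_l(t)g$ by $u_0(t):=P_tg$ and
\begin{equation}\label{hierarchy}
(D-L)u_l=\sum_{j=1}^lq_{j+1}u_{l-j},\qquad u_l(0)=0\qquad(l\ge1).
\end{equation}
These functions do not depend on $h$. For $w=\sum_{l<K}h^lu_l$ we expand $Qw(t-h)-w(t)$ by \eqref{taylor}. All powers of $h$ up to $h^K$ cancel by \eqref{hierarchy}. Summing the remainders we obtain, for $kh\le T$,
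\begin{equation}\label{global}
\Bigl\|Q^kg-\sum_{l<K}h^lE_l(kh)g\Bigr\|\le Ch^K\max_{l<K}\ \max_{|M|=2(K+1-l)}\ \sup_{0\le t\le T}\|Mu_l(t)\| ,
\end{equation}
with $C$ independent of the vector fields.

\begin{lem}\label{lem:cancel}
For $1\le l<2m$ we have $\sum_{i=1}^mf_{\theta_i}E^{[\theta_i]}_l(T)=0$.
\end{lem}
\begin{proof}
By \cite[Proposition 2.2]{Fujiwara}, see also \cite[Proposition 1]{OTV},
\[
q^{[\theta]}=\exp(a_0+\dots+a_d)+\sum_{i\ge1}c_i\theta^{-2i},
\]
where the series $c_i$ does not depend on $\theta$ and has no terms of degree less than $2i+1$. So $q_{j+1}$ is a polynomial in $\theta^{-2}$ of degree at most $j/2$ with constant term $(L-D)^{j+1}/(j+1)!$. By induction in \eqref{hierarchy}, $u_l$ is a polynomial in $\theta^{-2}$ of degree at most $l/2$. Since $(L-D)u_0=0$, the same induction shows that its constant term vanishes for $l\ge1$. Now use \eqref{scheme}.
\end{proof}

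\subsection{Dependence on the vector fields}
A \emph{switched equation} is an equation
\[
dX_t=\sum_{i=0}^dc_i(t)V_i(X_t)\circ dB^i_t,\qquad X_0=x,\qquad0\le t\le T':=(d+1)T,
\]
with deterministic step functions $c_i$ taking values in $\{0,1\}$. Running the substeps of the scheme one after another, as in \cite{GK}, shows that $Q^ng(x)$ is the average of $E[g(X_{T'})]$ over $2^n$ switched equations. All estimates below are uniform in the $c_i$, in $x$ and in $t\le T'$.

The It\^o correction of a Stratonovich integral involves a derivative of the integrand. The following lemma, proved in the appendix, shows that this derivative costs only a logarithm.

\begin{lem}\label{lem:strat}
Let $F\in C_b^\infty$ and let $\omega$ be a step function with $|\omega|\le c_i$. For $p\ge2$ and $\lambda\ge2$,
\[
\Bigl\|\int_0^t\omega(s)F(X_s)\circ dB^i_s\Bigr\|_{L^p}\le C\bigl(\|F\|_\infty\|\omega\|_{L^2}\log\lambda+\lambda^{-1}\|F\|_{C^2}\bigr),
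\]
where $C$ depends only on $p,N,d,T$ and $\max_j\|V_j\|_{C^2}$.
\end{lem}

Let $X$ and $\bar X$ solve switched equations with the same $c_i$ and $x$, and with vector fields $V_i$ and $\bar V_i$ respectively. Put $W_i:=V_i-\bar V_i$. For a step function $\omega$ with values in $[0,1]$ let $\Xi^\omega$ be the derivative at $z=0$ of the solution with vector fields $\bar V_i+z\omega(t)W_i$.

\begin{lem}\label{lem:stab}
Let $\gamma\ge2$ and $0<\delta\le1/2$. Assume that $\|V_i\|_{C^2}$, $\|\bar V_i\|_{C^2}$, $\delta\|\bar V_i\|_{C^3}$, $\delta^{-\gamma}\|W_i\|_\infty$, $\delta^{1-\gamma}\|\nabla W_i\|_\infty$ and $\delta^{-1}\|1-\omega\|_{L^2}$ are at most $A$. For all $p\ge2$ and $\eps>0$,
\[
\|X_t-\bar X_t\|_{L^p}\le C\delta^{\gamma-\eps},\qquad\|X_t-\bar X_t-\Xi^\omega_t\|_{L^2}\le C\delta^{\gamma+1-\eps},
\]
where $C$ depends only on $A,\gamma,p,\eps,N,d,T$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem:strat} with $\lambda$ a large power of $1/\delta$. We have
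\[
X_t-\bar X_t=\sum_i\int_0^tc_i\bigl(V_i(X)-V_i(\bar X)\bigr)\circ dB^i+\sum_i\int_0^tc_iW_i(\bar X)\circ dB^i .
\]
In It\^o form the integrands of the first sum are bounded by $C(|X-\bar X|+\delta^\gamma)$. Lemma \ref{lem:strat} bounds the second sum, and Gronwall's lemma gives the first claim.

The process $\Theta:=X-\bar X-\Xi^\omega$ solves $d\Theta=\sum_ic_i(\nabla\bar V_i(\bar X)\Theta+G_i)\circ dB^i$, where
\[
G_i=(1-\omega)W_i(\bar X)+F_i(X,\bar X),\qquad F_i(x,\bar x)=V_i(x)-V_i(\bar x)-\nabla\bar V_i(\bar x)(x-\bar x).
\]
The It\^o correction of $\nabla\bar V_i(\bar X)\Theta\circ dB^i$ is bounded by $C(|\Theta|+|G_i|)\,dt$. Hence
\[
\|\Theta_t\|_{L^2}\le C\sum_i\Bigl(\sup_{s\le T'}\Bigl\|\int_0^sc_iG_i\circ dB^i\Bigr\|_{L^2}+\int_0^{T'}\|G_i\|_{L^2}\,ds\Bigr).
\]
By Lemma \ref{lem:strat} the term $(1-\omega)W_i$ contributes $O(\delta^{\gamma+1}\log(1/\delta))$. Using a smooth cut-off in $(x-\bar x)/\delta^{\gamma-\eps}$, with $\eps<1$, split $F_i=F_i'+F_i''$ so that $F_i'$ is supported in $\{|x-\bar x|\le2\delta^{\gamma-\eps}\}$ and $F_i''$ in $\{|x-\bar x|\ge\delta^{\gamma-\eps}\}$. Since $|F_i|\le C|x-\bar x|(|x-\bar x|+\delta^{\gamma-1})$, we have $\|F_i'\|_\infty\le C\delta^{2\gamma-1-\eps}\le C\delta^{\gamma+1-\eps}$. Moreover $\|F_i'\|_{C^2}$ is bounded by a power of $1/\delta$. Lemma \ref{lem:strat} for the switched equation of the pair $(X,\bar X)$ shows that $F_i'$ contributes $O(\delta^{\gamma+1-\eps}\log(1/\delta))$. Finally $|F_i''|+|\nabla F_i''|\le C(1+|x-\bar x|)$, and by the first claim $P(|X_s-\bar X_s|\ge\delta^{\gamma-\eps})=O(\delta^b)$ for every $b$. Passing to the It\^o form we see that $F_i''$ contributes $O(\delta^b)$ for every $b$. As $\eps$ is arbitrary, the second claim follows.
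\end{proof}

\section{How smooth is the scheme along Lie brackets?}

Fix $0<r<r'<1/2$. For integers $n_0\le n\le4n_0$, with $n_0$ large, put
\[
\delta:=n_0^{-r},\qquad\tau:=\delta^2,\qquad\tau':=n^{-2r'} .
\]
Thus $h/\tau'$ and $\tau'/\tau$ are bounded by negative powers of $n$. In this section the vector fields may depend on $n_0$, subject to
\begin{equation}\label{symbol}
\|\partial^\mu V_i\|_\infty\le A_\mu\,\delta^{-(|\mu|-2)_+}
\end{equation}
for all multi-indices $\mu$, with fixed constants $A_\mu$.

\subsection{Growth exponents}
We add a coordinate $y\in\R$ and replace $V_i$ by $V_i-(\operatorname{div}V_i)\partial_y$, keeping the notation $V_i,P_t,Q,E_l$ for the lifted objects. The lifted fields preserve the measure $e^y\,dx\,dy$. They therefore generate unitary groups on
\[
H:=L^2(\R^{N+1},e^y\,dx\,dy).
\]
For $i\ge1$ we have $P^{(i)}_s=e^{sV_i^2/2}=E[e^{\sqrt s\xi V_i}]$, with $\xi$ standard normal. The adjoint $Q^*$ is the operator $Q$ of the system $(-V_0,V_1,\dots,V_d)$, so all results below apply to it as well. By the $H^k$ norm of $u$ we mean the usual Sobolev norm of $e^{y/2}u$.

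The objects below are \emph{families}: they depend on $n$, on $n_0$, on the vector fields, and possibly on further parameters such as a time or a test function. They take values in $H$, in $\ell^2(\Z;H)$ or in $L^2(I;H)$ for an interval $I$. Sobolev norms always refer to the space variables.

\begin{defi}
The \emph{exponent} of a family $u$ is
\[
\nu(u):=\inf\{a\in\R:\ \sup n^{-a}\|u\|<\infty\},
\]
where the supremum is over all parameters. We write $\nu_k(u)$ for the exponent in the $H^k$ norm. The family is \emph{negligible} if $\nu(u)=-\infty$. It is \emph{moderate} if there are $C$ and $\Lambda\ge1$ with $\nu_k(u)\le C+\Lambda k$ for all $k\ge0$.
\end{defi}

Statements about exponents are thus uniform in all parameters. Since Sobolev norms are log-convex in $k$, a moderate family satisfies
\begin{equation}\label{sobolev}
\nu_k(u)\le\nu(u)+\Lambda k .
\end{equation}
Likewise $p\mapsto\|Z^pw\|$ is log-convex for skew-symmetric $Z$. Letting $p\to\infty$ in $\|Zw\|\le\|w\|^{1-1/p}\|Z^pw\|^{1/p}$ gives
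\begin{equation}\label{convex}
\nu(Z^pw)\le C+ps\ \text{ for all }p\ge0\quad\Longrightarrow\quad\nu(Zw)\le\nu(w)+s .
\end{equation}

Differential operators whose coefficients satisfy $\|\partial^\mu c\|_\infty\le C_\mu n^{C+|\mu|}$ preserve moderate families and do not increase $\Lambda$. The operators $P_t$ and $Q^k$ with $t,kh\le2T$ also preserve moderate families. To see this, note that they are averages of compositions with measure preserving random flows $\Phi$. By \eqref{symbol} the It\^o coefficients of the first $N$ components have derivatives of order $j\ge1$ bounded by $C_j\delta^{1-j}$. The increment of the last component is an integral of functions of the first $N$, whose derivatives of order $j\ge0$ are bounded by $C_j\delta^{-j}$. Differentiating the equations gives inductively $\|\partial^\mu\Phi\|_{L^p}\le C\delta^{-|\mu|}$ for $\mu\ne0$. By the chain rule, the Cauchy-Schwarz inequality and the invariance of the measure, the operator norms on $H^j$ are at most $C_jn^j$. In the same way $e^{tV_i}$ has norm at most $C_je^{C_j|t|}n^j$ on $H^j$.

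A \emph{bracket} is an expression
\[
Z=[V_{j_1},[\dots,[V_{j_k},V_i]\dots]],\qquad k\ge0,\quad1\le i\le d,\quad0\le j_1,\dots,j_k\le d .
\]
Notice that $V_0$ is not a bracket. A \emph{word} is a product of brackets. Weights are computed by counting $2$ for $V_0$ and $1$ for every other letter. There are finitely many brackets of each weight. By the Jacobi identity $[Z,Z']$ is an integer combination of brackets of weight $|Z|+|Z'|$. A word $M$ with $p$ factors is a differential operator of order at most $p$ whose coefficients satisfy $\|\partial^\mu c\|_\infty\le C\delta^{-|M|-|\mu|}$. By \eqref{sobolev},
\begin{equation}\label{apriori}
\nu(Mu)\le\nu(u)+r|M|+p\Lambda .
\end{equation}

\begin{defi}
For a moderate family $u$ and a bracket $Z$, let $\sigma_Z(u)$ be the infimum of the numbers $s\ge r|Z|$ for which $\nu(Z^pu)-ps$ is bounded above in $p$. We call $u$ \emph{$R$-regular} if it is moderate and $\sigma_Z(u)\le R|Z|$ for every bracket $Z$.
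\end{defi}

By \eqref{apriori},
\begin{equation}\label{tail}
\sigma_Z(u)\le\Lambda+r|Z| .
\end{equation}
So for $R>r$ only finitely many brackets can violate $R$-regularity. This observation takes the place of the UFG condition.

\begin{lem}\label{lem:joint}
If $u$ is moderate, $M$ is a word and $Z$ is a bracket, then $\nu(ZMu)\le\nu(Mu)+\sigma_Z(u)$. In particular, if $u$ is $R$-regular, then so is $Mu$, and $\nu(Mu)\le\nu(u)+R|M|$.
\end{lem}
\begin{proof}
By \eqref{convex}, $\nu(Z^ju)\le\nu(u)+j\sigma_Z(u)$. Let $M$ have $k$ factors. In the identity
\[
Z^pM=\sum_{j=0}^p\binom pj(\ad_Z^jM)Z^{p-j}
\]
the operator $\ad_Z^jM$ is a combination of words with $k$ factors and weight $|M|+j|Z|$. As $r|Z|\le\sigma_Z(u)$, \eqref{apriori} gives $\nu(Z^pMu)\le\nu(u)+r|M|+k\Lambda+p\sigma_Z(u)$. Apply \eqref{convex} once more.
\end{proof}

\subsection{A criterion for regularity}
Given $R>r$ and a constant multiple $\rho$ of $n^{-R}$, we normalize
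\[
\hat M:=\rho^{|M|}M,\qquad\hat V_0:=\rho^2V_0 .
\]
For words $M=Z_1\cdots Z_p$ and $M'=Z_1'\cdots Z_p'$ we write $M'\succ M$ if $|Z_j'|\ge|Z_j|$ for all $j$ and $|M'|>|M|$. Taylor's formula and the bounds above give, for $0\le i\le d$,
\begin{equation}\label{conj}
\Bigl\|e^{-t\hat V_i}\hat Me^{t\hat V_i}u-\sum_{j<J}\frac{(-t)^j}{j!}\bigl(\ad^j_{\hat V_i}\hat M\bigr)u\Bigr\|\le Ce^{C|t|}\,n^{p-(R-r)J}\|u\|_{H^p}.
\end{equation}
Each $\ad^j_{\hat V_i}\hat M$ with $j\ge1$ is a sum of normalized words $\hat M'$ with $M'\succ M$. For moderate $u$ the exponent of the remainder tends to $-\infty$ as $J\to\infty$. Whenever we use \eqref{conj} we take $J$ so large that the remainder plays no role.

The next proposition extracts from an irregular family a derivative which has small commutators but is not almost invariant under the flows.

\begin{prop}\label{prop:criterion}
Let $U$ be moderate in $\ell^2(\Z;H)$ or in $L^2(\R;H)$, let $S$ be a translation in time, and let $R>r$. Assume that
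\[
\eta:=\max_Z\bigl(\sigma_Z(U)-R|Z|\bigr)\ge0 .
\]
Let $\mathcal F$ be a finite set of $R_0$-regular families, where $R_0<R$. For every sufficiently small $\kappa>0$ there are a word $M$ and $a\in\R$ such that $w:=\hat MU$ has the following properties.
\begin{enumerate}
\item[(i)] $\nu(w)\le a$, $\nu(\hat M'U)\le a-\kappa$ for all $M'\succ M$, and $\nu(\hat MF)\le a-\kappa$ for all $F\in\mathcal F$.
\item[(ii)] $\nu(Gw-w)>a-\kappa/2$, where $G$ is an additional parameter which ranges over $Se^{\hat V_0}$ and the operators $e^{t\hat V_i}$ with $1\le i\le d$, $0\le t\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{tail} the maximum $\eta$ is attained, and only by finitely many brackets. Let $Z_*$ be one of them with the largest weight $\ell$. If $\kappa<R-R_0$ is small enough, then \eqref{tail} and Lemma \ref{lem:joint} give
\begin{equation}\label{step}
\nu(\hat Z\hat MU)\le\nu(\hat MU)+\eta-2\kappa(|Z|-\ell)_+
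\end{equation}
for all brackets $Z$ and words $M$. Define
\[
N_p:=\sup\bigl\{\nu(\hat MU)+\kappa(|M|-p\ell):\ M\text{ has $p$ factors, each of weight at least $\ell$}\bigr\}.
\]
We have $\nu(\hat Z_*^pU)\le N_p\le\nu(U)+p\eta$. Since $\sigma_{Z_*}(U)>r\ell$, the sequence $\nu(\hat Z_*^pU)$ is finite and convex with asymptotic slope $\eta$. Hence $N_p/p\to\eta$, and there are arbitrarily large $p$ with $N_{p+1}>N_p+\eta-\kappa/2$. By \eqref{step} the supremum $N_{p+1}$ is attained, say by the word $ZM$. Put $a:=N_p-\kappa(|M|-p\ell)$.

The first two assertions of (i) follow from the definition of $N_p$. For $F\in\mathcal F$,
\[
\nu(\hat MF)-a\le\nu(F)-N_p-(R-R_0-\kappa)|M| .
\]
This is less than $-\kappa$ for large $p$, because $|M|\ge p$ and $\eta\ge0$. So (i) holds. The choice of $ZM$ gives $\nu(\hat Zw)>a+\eta-\kappa/2-\kappa(|Z|-\ell)$. Comparing with \eqref{step} we find
\begin{equation}\label{large}
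|Z|=\ell,\qquad\nu(\hat Zw)>b:=a+\eta-\kappa/2 .
\end{equation}

Suppose that (ii) fails. Let $Y$ be a fixed real linear combination of normalized brackets. By \eqref{step} and \eqref{conj}, both $Y^jw$ and $G^{-1}Y^jGw$ have exponent at most $a+j\eta$. Applying \eqref{convex} to $Gw-w$ we get
\begin{equation}\label{diff}
\nu\bigl(Y(Gw-w)\bigr)\le b .
\end{equation}
Call $Y$ \emph{good} if $\nu(Yw)\le b$. The identity
\[
\hat V_iw=(e^{\hat V_i}w-w)-\int_0^1\hat V_i(e^{t\hat V_i}w-w)\,dt,
\]
together with \eqref{diff} and $\eta\ge0$, shows that $\hat V_1,\dots,\hat V_d$ are good. Let $Y$ be good, and take $G=e^{\hat V_j}$ if $j\ge1$ and $G=Se^{\hat V_0}$ if $j=0$. Then $\nu(G^{-1}YGw)=\nu(YGw)\le b$ by \eqref{diff}. Subtracting $Yw$ and using \eqref{conj}, we see that
\[
[\hat V_j,Y]-\tfrac12[\hat V_j,[\hat V_j,Y]]+\dots,
\]
truncated sufficiently late, is good. By induction on the length of the bracket, $\hat Z$ plus a combination of normalized brackets of weight greater than $\ell$ is good. These heavier brackets are good by \eqref{step}. So $\hat Z$ is good, which contradicts \eqref{large}.
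\end{proof}

\subsection{Smoothing for the scheme and for the expansion}

\begin{prop}\label{prop:discrete}
Let $g$ be moderate in $H$. There is $R<1/2$ such that the family $Q^kg$, $\tau\le kh\le T$, is $R$-regular.
\end{prop}
\begin{proof}
Put $U_j:=e^{-|j-k|h/\tau'}Q^jg$ for $0\le j\le2n$ and $U_j:=0$ otherwise. Then $U$ is moderate in $\ell^2(\Z;H)$ and $U_k=Q^kg$. By \eqref{tail} it suffices to show that $\sigma_Z(U)<|Z|/2$ for every $Z$. Suppose not, and apply Proposition \ref{prop:criterion} with $R=1/2$, $\rho=\sqrt h$, $(SU)_j=U_{j-1}$, $\mathcal F=\emptyset$ and $\kappa\le1-2r'$.

Apart from negligible moderate terms at $j=0$ and $j=2n+1$, the component $(U-SQU)_j$ is $U_j$ times a scalar of size $O(h/\tau')$. Hence $\nu(\hat M(U-SQU))\le a-\kappa$. Next, $Q$ is the expectation of a product of unitary operators $e^{t\hat V_i}$ with constant or Gaussian $t$. Moving $\hat M$ through them by \eqref{conj} and using (i), we get $\nu(\hat MQU-Q\hat MU)\le a-\kappa$. Therefore
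\begin{equation}\label{almost}
\nu(w-SQw)\le a-\kappa ,
\end{equation}
and $\|w\|^2-\|Qw\|^2$ has exponent at most $2a-\kappa$. By convexity of the squared norm, the same is true for each of the two ordered products whose mean is $Q$.

Consider a factor $P=e^{\hat V_i^2/(2\theta)}$, $i\ge1$, of one of these products, and let $w'$ be the result of applying the factors on its right to $w$. All factors are contractions, so $\|w'\|^2-\|Pw'\|^2$ has exponent at most $2a-\kappa$. The spectral theorem gives
\[
\|Pw'-w'\|^2+\|e^{t\hat V_i}w'-w'\|^2\le C\bigl(\|w'\|^2-\|Pw'\|^2\bigr),\qquad0\le t\le1 .
\]
Thus all these factors can be deleted at the price of errors of exponent at most $a-\kappa/2$. What remains of $Q$ is $e^{\hat V_0}$, so \eqref{almost} yields $\nu(Se^{\hat V_0}w-w)\le a-\kappa/2$. The $d$ rightmost factors of $\overrightarrow{Q_h^{[\theta]}}$ belong to $V_1,\dots,V_d$, and for them $\nu(w'-w)\le a-\kappa/2$. Hence also $\nu(e^{t\hat V_i}w-w)\le a-\kappa/2$. This contradicts (ii).
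\end{proof}

\begin{prop}\label{prop:continuous}
Let $g$ be moderate in $H$, $u_l(t)=E_l(t)g$ and $R_0\ge r'$. Let $I=[\tau,T]$; if $g$ is $R_0$-regular we also allow $I=[0,T]$. Then the family $u_l(t)$, $t\in I$, is $R_0$-regular, and there is $C_l$ such that
\[
\nu\bigl(Mu_l(t)\bigr)\le C_l+R_0|M|\qquad\text{for all monomials }M .
\]
\end{prop}
\begin{proof}
For a word $M'$ we have $DM'=M'D-[V_0,M']$. Eliminating $D$ by \eqref{hierarchy}, we obtain by induction on $l$ and on the length of the monomial $M$ that
\begin{equation}\label{reduce}
Mu_l=\sum_{j=0}^lM_ju_{l-j},\qquad M_j\text{ a combination of words of weight }|M|+2j .
\end{equation}
By Duhamel's formula the families $u_l(t)$, $0\le t\le2T$, are therefore moderate.

For $t_0\in I$ let $\chi(t):=e^{-|t-t_0|/\tau'}$ on $[0,2T]$ and $\chi:=0$ elsewhere. We show by induction on $l$ that $U:=\chi u_l$ is $R_0$-regular in $L^2(\R;H)$. On $(0,2T)$ we have
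\[
(D-L)U=(\chi'/\chi)U+F,\qquad F:=\chi\sum_{j=1}^lq_{j+1}u_{l-j}.
\]
The family $F$ is $R_0$-regular by \eqref{reduce}, Lemma \ref{lem:joint} and the induction hypothesis. The family $U(0)$ is $R_0$-regular too: it is zero if $l\ge1$, negligible if $I=[\tau,T]$, and a bounded multiple of the regular family $g$ otherwise. The family $U(2T)$ is negligible.

Suppose that $R:=\sup_Z\sigma_Z(U)/|Z|>R_0$. By \eqref{tail} this supremum is attained. Apply Proposition \ref{prop:criterion} with $\eta=0$, $\rho=n^{-R}$, $(SU)(t)=U(t-\rho^2)$, $\mathcal F=\{F,U(0)\}$ and $\kappa<R-R_0$. We have $\rho^2|\chi'/\chi|\le n^{-\kappa}$ and
\[
[\rho^2(D-L),\hat M]=-[\hat V_0,\hat M]-\sum_{i=1}^d\Bigl(\hat V_i[\hat V_i,\hat M]-\tfrac12[\hat V_i,[\hat V_i,\hat M]]\Bigr).
\]
Since $\eta=0$, a factor $\hat V_i$ does not increase exponents, by Lemma \ref{lem:joint}. So (i) gives $\nu(\rho^2(D-L)w)\le a-\kappa$ on $(0,2T)$, and $\nu(w(0))\le a-\kappa$. The energy inequality
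\[
\sum_{i=1}^d\|\hat V_iw\|^2\le2\langle\rho^2(D-L)w,w\rangle+\rho^2\|w(0)\|^2
\]
yields $\nu(\hat V_iw)\le a-\kappa/2$. Then $\nu(\hat V_i^2w)\le a-\kappa/2$, and therefore $\nu(\rho^2Dw)\le a-\kappa/2$ on $(0,2T)$. Now $\|e^{t\hat V_i}w-w\|\le\|\hat V_iw\|$ for $0\le t\le1$. Since $D=e^{tV_0}\partial_te^{-tV_0}$, the usual bound for translations gives
\[
\|Se^{\hat V_0}w-w\|\le\rho^2\|Dw\|_{L^2(0,2T;H)}+\rho\|w(0)\|+\rho\|w(2T)\| .
\]
These estimates contradict (ii), and the induction is complete.

Because $\frac d{dt}\|v\|^2=2\langle Dv,v\rangle$, we have $\|v(t_0)\|^2\le C(\|\chi v\|^2+\|\chi Dv\|^2)/\tau'$. Take $v=Mu_l$, with $M$ a monomial or a word, and use \eqref{reduce} and Lemma \ref{lem:joint}. Both assertions follow.
\end{proof}

\section{Generalized Fujiwara schemes and their order}\label{sec:order}

In the next two propositions we stay in the setting of Section 3. The first one says that each further term of the expansion gains a fixed power of $n$, although $g$ may oscillate on any polynomially small scale.

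\begin{prop}\label{prop:expansion}
Let $g$ be moderate in $H$. There is $R<1/2$ such that for every $K\ge1$, uniformly for $\tau\le kh\le T$,
\begin{equation}\label{expansion}
\nu\Bigl(Q^kg-\sum_{l<K}h^lE_l(kh)g\Bigr)\le\nu(g)+1-(1-2R)K .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.} We first prove \eqref{expansion} when $g$ is $R$-regular and $r'\le R<1/2$. Fix a real number $c\ge\nu(g)$. Exponents of functions of time refer to $L^2(0,T;H)$. For $w=M'u_l$, with $M'$ a monomial, Proposition \ref{prop:continuous} and \eqref{convex} give $\nu(V_iw)\le\nu(w)+R$. The interpolation inequality on an interval, $\|Dw\|\le C_p(\|w\|+\|w\|^{1-1/p}\|D^pw\|^{1/p})$, gives in the same way $\nu(Dw)\le\nu(w)+2R$. Hence for all monomials
\begin{equation}\label{improve}
\nu(MM'u_l)\le\nu(M'u_l)+R|M| .
\end{equation}
We claim that every non-empty monomial $M$ satisfies
\begin{equation}\label{size}
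\nu(Mu_l)\le c+R(2l+|M|-1),\qquad\nu\bigl(\sup_{t\le T}\|Mu_l(t)\|\bigr)\le c+R(2l+|M|).
\end{equation}
The second bound follows from the first, since $\sup_t\|w(t)\|^2\le C\|w\|(\|w\|+\|Dw\|)$.

Assume \eqref{size} for all indices less than $l$. Each term on the right of \eqref{hierarchy} is a multiple of $V_iMu_{l-j}$ with $|M|=2j+1$, or of $DMu_{l-j}$ with $|M|=2j\ge2$. So the right hand side equals $DF_0+\sum_{i\ge1}V_iF_i$, where $F_i$, $V_iF_0$ $(i\ge1)$ and $\sup_t\|F_0(t)\|$ have exponents at most $c+2Rl$. For $l=0$ all $F_i$ vanish. The function $v:=u_l-F_0$ satisfies $\nu(v(0))\le c+2Rl$ and $(D-L)v=\sum_{i\ge1}V_i(F_i+\frac12V_iF_0)$. The energy inequality gives
\[
\sum_{i=1}^d\|V_iv\|^2\le\|v(0)\|^2+2\sum_{i=1}^d\|F_i+\tfrac12V_iF_0\|\,\|V_iv\| .
\]
Thus $\nu(V_iu_l)\le c+2Rl$. By \eqref{improve} this proves the first bound in \eqref{size} for monomials whose last letter is some $V_i$. If the last letter is $D$, we replace $Du_l$ by $Lu_l+\sum_{j=1}^lq_{j+1}u_{l-j}$ and obtain the same bound. So \eqref{size} holds. By \eqref{global} the exponent in \eqref{expansion} is at most $-K+c+R(2K+2)$, as required.

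\emph{Step 2.} Let $g$ be merely moderate, and let $g'$ be the difference in \eqref{expansion}. By Propositions \ref{prop:discrete} and \ref{prop:continuous}, $g'$ is $R$-regular for some $R\in[r',1/2)$ which does not depend on $K$. The operators $E_l(t)$ of the system $(-V_0,V_1,\dots,V_d)$ are the formal adjoints $E_l(t)^*$. Indeed, fix the vector fields and $t$, and let the number of steps tend to infinity in \eqref{global} for both systems; the coefficients of an asymptotic expansion are unique. Therefore
\[
\|g'\|^2=\Bigl\langle(Q^*)^kg'-\sum_{l<K}h^lE_l(kh)^*g',\ g\Bigr\rangle .
\]
Step 1 for the adjoint system gives $2\nu(g')\le\nu(g')+1-(1-2R)K+\nu(g)$. As $\nu(g')<\infty$, this is \eqref{expansion}.
\end{proof}

Call a scalar family \emph{locally polynomial} if for every $b$ it differs by $O(n^{-b})$ from a polynomial in $h$ whose degree is bounded in terms of $b$ and whose coefficients do not depend on $n\in[n_0,4n_0]$. From now on the vector fields and the moderate families $\phi,g$ depend on $n_0$ but not on $n$. By Proposition \ref{prop:expansion}, $\langle\phi,Q^ng\rangle$ is locally polynomial. This suffices for $\alpha\le1$.

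For $\alpha>1$ we also need a first variation. Let $W_0,\dots,W_d$ be vector fields on $\R^N$, extended with $y$-component zero, such that $\|\partial^\mu W_i\|_\infty\le C_\mu\delta^{-3|\mu|/2}$. Let $\dot Q$ be the derivative at $z=0$ of the operator $Q$ built from $V_i+zW_i$. Let $\psi$ be a smooth function with support in $(2\tau,T-2\tau)$ such that $0\le\psi\le1$, $\psi=1$ on $[3\tau,T-3\tau]$ and $|\psi^{(j)}|\le C_j\tau^{-j}$. Neither $W_i$ nor $\psi$ depends on $n$.

\begin{prop}\label{prop:variation}
The family $\sum_{k=0}^{n-1}\psi(kh)\langle\phi,Q^k\dot QQ^{n-1-k}g\rangle$ is locally polynomial.
\end{prop}
\begin{proof}
Put $\dot A_0:=W_0$ and $\dot A_i:=\frac12(V_iW_i+W_iV_i)$. By Duhamel's formula $\dot Q$ is a finite sum of terms
\[
\frac h2\int_0^{1/\theta}\Pi'\dot A_i\Pi\,d\lambda .
\]
Here $\Pi'$ and $\Pi$ are products as in \eqref{taylor}, whose parameters $\lambda_j$ depend on $\lambda$ only. The total times of $P^{(0)}$ in them are $h\lambda'$ and $h(1-\lambda')$, where $\lambda'\in[0,1]$ depends on $\lambda$ only. In particular $\dot Q$ and its formal adjoint preserve moderate families.

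We make four replacements in $\langle(Q^*)^k\phi,\dot QQ^{n-1-k}g\rangle$. Each time the error is paired with a moderate family that is already fixed, so it is $O(n^{-b})$ if we take enough terms. First we expand $(Q^*)^k\phi$, and then $Q^{n-1-k}g$, by Proposition \ref{prop:expansion}. With $\phi_{l'}(t):=E_{l'}(t)^*\phi$ we arrive at terms
\[
\bigl\langle(\Pi')^*\phi_{l'}(kh),\ \dot A_i\Pi u_l(T-kh-h)\bigr\rangle .
\]
Next we expand $(\Pi')^*$, and then $\Pi$, by \eqref{taylor}. The remainders are controlled by Proposition \ref{prop:continuous} with $R_0=r'$, since all times lie in $[\tau,T]$. Up to powers of $h$ and an integration over $\lambda$ against a polynomial, we are left with finitely many sums
\[
h\sum_k\psi(kh)\Gamma(kh+h\lambda'),\qquad\Gamma(t):=\bigl\langle(M'\phi_{l'})(t),\ \dot A_i(Mu_l)(T-t)\bigr\rangle .
\]
Here $M$ is a monomial, and $M'$ is a monomial in $D':=\partial_t+V_0$ and $V_1,\dots,V_d$.

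For any operator $A$ which does not depend on time,
\[
\frac d{dt}\langle v(t),Aw(T-t)\rangle=\langle D'v,Aw\rangle+\langle v,[V_0,A]w\rangle-\langle v,A\,Dw\rangle .
\]
The operator $\ad^j_{V_0}\dot A_i$ has order at most two and coefficients $O(n^{3(j+1)/4})$. By \eqref{reduce}, the inequality \eqref{sobolev} holds for all $D^jMu_l$ with the same $\Lambda$. So Proposition \ref{prop:continuous} shows that on $[\tau,T-\tau]$
\[
|\Gamma^{(j)}|+|\psi^{(j)}|\le C_jn^{C+\vartheta j},\qquad\vartheta:=\max\{2r',3/4\}<1,
\]
with $C$ independent of $j$. For compactly supported smooth $\Psi$ the Euler-Maclaurin formula gives $|h\sum_k\Psi(kh)-\int\Psi|\le C_jh^j\|\Psi^{(j)}\|_{L^1}$. Hence our sum equals $\int\psi(t-h\lambda')\Gamma(t)\,dt$ up to a negligible error. Expanding $\psi$ to order $j-1$ turns this into a polynomial in $h$, with error $O(n^{2C-(1-\vartheta)j})$.
\end{proof}

The following lemma, proved in the appendix, patches the polynomials together.

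\begin{lem}\label{lem:patch}
Let $\beta>0$ be not an integer, let $K\in\N$ and $|a(n)|\le A$ for all $n\in\N$. Assume that for every $n_0$ there is a polynomial $p$ of degree at most $K$ with $|a(n)-p(1/n)|\le An^{-\beta}$ for $n_0\le n\le4n_0$. Then there are numbers $c_l$ with
\[
|c_l|\le CA,\qquad\Bigl|a(n)-\sum_{0\le l<\beta}c_ln^{-l}\Bigr|\le CAn^{-\beta}\quad(n\in\N),
\]
where $C$ depends only on $K$ and $\beta$.
\end{lem}

We now return to $\R^N$.

\begin{theo}\label{theo:uniform}
Let $\gamma\ge2$, $\alpha>0$, and let $\beta\in(0,\beta_*)$ be not an integer. If $V_i,g\in C_b^\infty$ and $\|V_i\|_{C^\gamma}\le A$, then for all $n\in\N$
\[
\max_{l<\beta}\|E^{[\theta]}_l(T)g\|_\infty+n^\beta\Bigl\|\bigl(Q^{[\theta]}_{T/n}\bigr)^ng-\sum_{0\le l<\beta}\Bigl(\frac Tn\Bigr)^lE^{[\theta]}_l(T)g\Bigr\|_\infty\le C\|g\|_{C^\alpha},
\]
where $C$ depends only on $A,\alpha,\beta,\gamma,\theta,N,d,T$.
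\end{theo}
\begin{proof}
Replacing $\alpha$ by $\min\{\alpha,2\}$ does not change $\beta_*$, so let $\alpha\le2$ and $\|g\|_{C^\alpha}\le1$. After a translation it is enough to study $a(n):=Q^ng(0)$. We verify the hypothesis of Lemma \ref{lem:patch}, uniformly in $V_i$ and $g$. This proves the theorem, because \eqref{global} in the supremum norm identifies $c_l$ with $T^lE_l(T)g(0)$. For bounded $n_0$ the zero polynomial will do, so let $n_0$ be large. Choose $r<r'<1/2$ and $\eps>0$ with $2r(\beta_*-\eps)\ge\beta$. With $\delta=n_0^{-r}$ we then have $\delta^{2\beta_*-2\eps}=O(n^{-\beta})$.

\emph{Localization.} Let a superscript $\delta$ denote mollification at scale $\delta$ by a Schwartz kernel whose Fourier transform equals $1$ near the origin. Put $b:=\beta/\min\{\alpha,1\}$. Let $g_1$ be the mollification of $g$ at scale $n_0^{-b}$, multiplied by a smooth cut-off at radius $n_0$. Let $\phi_1$ be a fixed smooth probability density on the unit ball, rescaled to radius $n_0^{-b}$. Solutions of switched equations have bounded moments and depend Lipschitz continuously, in $L^2$, on the initial value. Hence $\|g_1\|_{C^\alpha}\le C$ and
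\[
a(n)=\int\phi_1\,Q^ng_1\,dx+O(n^{-\beta}).
\]

\emph{Mollification of the vector fields.} The fields $\bar V_i:=V_i^\delta$ satisfy \eqref{symbol}, as well as $\|V_i-\bar V_i\|_\infty\le C\delta^\gamma$ and $\|\nabla(V_i-\bar V_i)\|_\infty\le C\delta^{\gamma-1}$. Let $\bar Q$ be their one step operator. If $\alpha\le1$, Lemma \ref{lem:stab} gives $\|Q^ng_1-\bar Q^ng_1\|_\infty\le C\delta^{\alpha(\gamma-\eps)}$, and so
\begin{equation}\label{low}
a(n)=\int\phi_1\,\bar Q^ng_1\,dx+O(n^{-\beta}).
\end{equation}

Let $\alpha>1$. We first replace $V_i$ by $V_i^{\delta'}$ with $\delta':=\delta^{3/2}$. By Lemma \ref{lem:stab} this changes $Q^ng_1$ by at most $C\delta^{3(\gamma-\eps)/2}\le C\delta^{\gamma+1-2\eps}$. Next we apply Lemma \ref{lem:stab} to the systems $V_i^{\delta'}$ and $\bar V_i$, so that $W_i=V_i^{\delta'}-\bar V_i$. We let $\omega$ be equal to $\psi(kh)$ during step number $k=0,\dots,n-1$; then $\|1-\omega\|_{L^2}\le C\sqrt\tau=C\delta$. Since
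\[
|g_1(X)-g_1(\bar X)-\nabla g_1(\bar X)\Xi^\omega|\le C|X-\bar X|^\alpha+C|X-\bar X-\Xi^\omega| ,
\]
the expectation of the left hand side at time $T'$ is at most $C\delta^{\alpha(\gamma-\eps)}+C\delta^{\gamma+1-\eps}$. Averaging over the switched equations we obtain
\begin{equation}\label{high}
a(n)=\int\phi_1\,\bar Q^ng_1\,dx+\sum_{k=0}^{n-1}\psi(kh)\int\phi_1\,\bar Q^k\dot Q\bar Q^{n-1-k}g_1\,dx+O(n^{-\beta}),
\end{equation}
where $\dot Q$ is the derivative of $\bar Q$ in the direction $W$.

\emph{Lifting.} Let $\zeta_0$ be a smooth probability density supported in $[-1,1]$. Let $\zeta$ be a smooth cut-off with bounded derivatives which equals $1$ for $|y|\le1+\log n_0$ and $0$ for $|y|\ge2+\log n_0$. The families
\[
\phi_2(x,y):=\phi_1(x)\zeta_0(y)e^{-y},\qquad g_2(x,y):=g_1(x)\zeta(y)
\]
are moderate in $H$ and do not depend on $n$. For the lift of $\bar V$, the last coordinate of a switched equation is an It\^o process with bounded coefficients. It moves by more than $\log n_0$ with probability at most $C\exp(-c\log^2n_0)$, which is negligible. The first variation of the lifted equation has moments of polynomial growth in $n$. Consequently the main terms of \eqref{low} and \eqref{high} differ by negligible amounts from
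\[
\langle\phi_2,\bar Q^ng_2\rangle\qquad\text{and}\qquad\sum_{k=0}^{n-1}\psi(kh)\langle\phi_2,\bar Q^k\dot Q\bar Q^{n-1-k}g_2\rangle .
\]
These are locally polynomial by Propositions \ref{prop:expansion} and \ref{prop:variation}. Counting $V_i$ and $g$ among the parameters of the families, we get degrees and constants which do not depend on them.
\end{proof}

\begin{theo}\label{theo:main}
Let $V_0,\dots,V_d\in C^\gamma$ with $\gamma\ge2$, let $\alpha>0$ and $0<\beta<\min\{\alpha\gamma/2,(\gamma+1)/2\}$. Then the generalized Fujiwara scheme \eqref{scheme} satisfies
\[
\|P_Tg-Q_{T,n}g\|_\infty\le\frac{C}{n^{\min\{2m,\beta\}}}\|g\|_{C^\alpha}
\]
for all $g\in C^\alpha$ and $n\in\N$. The constant depends only on $\alpha,\beta,\gamma,N,d,T$, on $\theta_1,\dots,\theta_m$ and on $\max_i\|V_i\|_{C^\gamma}$.
\end{theo}
\begin{proof}
After increasing $\beta$ slightly we may assume that it is not an integer. For smooth data, sum the expansions of Theorem \ref{theo:uniform} with the weights $f_{\theta_i}$. The terms with $l=0$ give $P_Tg$. Those with $1\le l<2m$ cancel by Lemma \ref{lem:cancel}, and those with $2m\le l<\beta$ are bounded by $Cn^{-2m}\|g\|_{C^\alpha}$.

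For general data, mollify $V_i$ and $g$ at a scale tending to zero. The H\"older norms stay bounded, the test functions converge uniformly, and the It\^o coefficients converge uniformly with bounded Lipschitz constants. So $P_Tg$ and, for fixed $n$, $Q_{T,n}g$ converge, and the estimate passes to the limit.
\end{proof}

\begin{ex}
For $m=1$ the scheme has order two for bounded Lipschitz test functions when $\gamma>4$, and for test functions in $C^{4/3}$ when $\gamma>3$.
\end{ex}

\begin{ex}
For Fujiwara's scheme with $(\theta_1,\theta_2,\theta_3)=(1,2,3)$ and $d=2$, the bound of \cite{OTV} uses $C_b^\infty$ vector fields and $252$ derivatives of $g$. Theorem \ref{theo:main} gives order six for bounded Lipschitz $g$ as soon as $\gamma>12$.
\end{ex}

\section{Optimality of the order}

\begin{theo}\label{theo:lower}
Let $d\ge2$, $N\ge3$, $\gamma\ge2$ and $\alpha>0$. For every scheme \eqref{scheme} there are $V_0,\dots,V_d\in C^\gamma$, $g\in C^\alpha$ and $c>0$ such that for all large $n$
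\[
\|P_Tg-Q_{T,n}g\|_\infty\ge c\,n^{-\min\{2m,\ \alpha\gamma/2,\ (\gamma+1)/2\}} .
\]
\end{theo}
\begin{proof}
We give an example for each of the three exponents. We first work on $\R^2$ and start at the origin. Vector fields which are not mentioned are zero.

\emph{The exponent $2m$.} Let $V_0=\cos x_1\,\partial_2$, $V_1=\partial_1$, and let $g\in C_b^\infty$ be equal to $x_2$ for $|x_2|\le T$. Then $P_Tg(0)=\int_0^Te^{-t/2}dt$. The number $(Q^{[\theta]}_h)^ng(0)$ is the trapezoidal sum for this integral with step $s=h/\theta$, which equals $(1-e^{-T/2})\frac s2\coth\frac s4$. No even Taylor coefficient of $z\coth z$ vanishes. Applying the weights to the polynomial $\prod_i(z-\theta_i^{-2})$ gives $\sum_if_{\theta_i}\theta_i^{-2m}=(-1)^{m-1}\prod_i\theta_i^{-2}\ne0$. So the error is asymptotic to a non-zero multiple of $n^{-2m}$.

\emph{An oscillating system.} Let $\lambda\ge1$ be a constant, $\delta:=\sqrt h/\lambda$, $\eps:=\delta^\gamma$, and
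\[
V_1=2\partial_1,\qquad V_2=\partial_1-\eps\sin(x_1/\delta)\,\partial_2 .
\]
These fields are bounded in $C^\gamma$ uniformly in $n$. Denote the two components of the solution by $X$ and $Y$. The Brownian motions $X=2B^1+B^2$ and $X':=2B^2-B^1$ are independent with variance $5t$, and $5B^2=X+2X'$. Hence
\[
Y_T=\frac{\eps\delta}5\bigl(\cos(X_T/\delta)-1\bigr)-\frac{2\eps}5\int_0^T\sin(X_t/\delta)\,dX'_t .
\]
Given $X$, the last term is centered Gaussian with variance $\frac45\eps^2\int_0^T\sin^2(X_t/\delta)\,dt$. The integral tends to $T/2$ in $L^2$ as $\delta\to0$. Thus, as $n\to\infty$,
\begin{equation}\label{true}
E[\cos(Y_T/\eps)]\to e^{-T/5},\qquad\frac{E[Y_T]}{\eps\delta}\to-\frac15,\qquad E[Y_T^2]\le C\eps^2 .
\end{equation}

For the scheme with parameter $\theta$, let $\xi_0=0,\xi_1,\dots,\xi_J$, $J=2n\theta$, be the values of the first coordinate between the substeps. Given the orderings, this is a Gaussian random walk whose increments have variance at least $h/\theta$. Along the flow of $V_2$ the quantity $x_2-\eps\delta\cos(x_1/\delta)$ is constant. So the final value of the second coordinate is
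\[
\tilde Y=\eps\delta\sum_{j=0}^Jb_j\cos(\xi_j/\delta),\qquad b_j\in\{-1,0,1\},
\]
where the $b_j$ depend only on the orderings, and $b_0$ is $0$ or $-1$ with equal probability. With $z:=e^{-\lambda^2/(2\theta)}$ we have $|E[\cos(\xi_k/\delta)\mid\xi_j]|\le z^{k-j}$ for $k\ge j$. Therefore
\begin{equation}\label{approx}
E[\tilde Y^2]\le\eps^2\delta^2(J+1)\frac{1+z}{1-z}\le\frac{C\eps^2}{\lambda^2},\qquad\Bigl|\frac{E[\tilde Y]}{\eps\delta}+\frac12\Bigr|\le\frac z{1-z},
\end{equation}
with $C$ independent of $\lambda$ and $n$.

\emph{The exponent $\alpha\gamma/2$.} The functions $g_n=\eps^\alpha\cos(x_2/\eps)$ are bounded in $C^\alpha$. Since the weights sum to one, \eqref{approx} gives $Q_{T,n}g_n(0)=\eps^\alpha(1+O(\lambda^{-2}))$. By \eqref{true}, $P_Tg_n(0)=\eps^\alpha(e^{-T/5}+o(1))$. For a large fixed $\lambda$ and all large $n$ the error is at least $c\,n^{-\alpha\gamma/2}$.

\emph{The exponent $(\gamma+1)/2$.} Let $g_n=\sin x_2$. We have $|\sin x_2-x_2|\le x_2^2$ and $\eps^2=o(\eps\delta)$. By \eqref{true} and \eqref{approx}, for a large fixed $\lambda$ and all large $n$ the error is at least $\eps\delta/5=c\,n^{-(\gamma+1)/2}$.

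\emph{One system for all $n$.} Write $\eps_n,\delta_n$ for the parameters above, and take a smooth $\zeta$ with support in $(-1/2,1/2)$ and $\zeta(0)=1$. On $\R^N$ set
\[
V_1=2\partial_1,\qquad V_2=\partial_1-\sum_n\zeta(x_3-n)\,\eps_n\sin(x_1/\delta_n)\,\partial_2,\qquad g=\sum_n\zeta(x_3-n)\,g_n .
\]
Then $V_2\in C^\gamma$ and $g\in C^\alpha$. The coordinate $x_3$ does not move, so at the point $(0,0,n,0,\dots,0)$ we recover the $n$-th example.
\end{proof}

\begin{rem}
The value $\alpha=0$ has to be excluded even for $C_b^\infty$ vector fields. With $\eps=e^{-1/\delta}$ and $g_n=\cos(x_2/\eps)$ the same construction gives $V_i\in C_b^\infty$ and a bounded continuous $g$ for which $\|P_Tg-Q_{T,n}g\|_\infty$ does not tend to zero.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:strat}]
The case $i=0$ follows from the Cauchy-Schwarz inequality. Let $i\ge1$, let $x_0$ be the given initial value, and write $I(x)$ for the integral when $X_0=x$. We may assume that $\eps:=\|F\|_\infty\|\omega\|_{L^2}>0$. Put $b(s,x):=\pm\omega(s)F(x)/\eps$, so that $\int\|b(s,\cdot)\|_\infty^2\,ds\le1$. The function
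\[
\Phi(s,x):=E\Bigl[\exp\Bigl(\int_s^tb(s',X_{s'})\circ dB^i_{s'}\Bigr)\Bigm|X_s=x\Bigr]
\]
belongs to $C_b^\infty$ in $x$. By the Feynman-Kac formula it solves
\[
-\partial_s\Phi=c_0V_0\Phi+\frac12\sum_{j\ge1,\,j\ne i}c_jV_j^2\Phi+\frac12c_i(V_i+b)^2\Phi,\qquad\Phi(t,\cdot)=1 .
\]
We work in $L^2$ with the weight $\exp(-\sqrt{1+|x-x_0|^2})$. There the formal adjoint of $V_j$ is $-V_j-e_j$ with a bounded function $e_j$. The terms which contain both $V_i\Phi$ and $b$ cancel in
\[
\langle(V_i+b)^2\Phi,\Phi\rangle=-\|V_i\Phi\|^2-\langle V_i\Phi,e_i\Phi\rangle+\langle b\Phi,(b-e_i)\Phi\rangle\le C(1+\|b(s,\cdot)\|^2_\infty)\|\Phi\|^2 .
\]
The other terms of the equation contribute at most $C\|\Phi\|^2$. By Gronwall's lemma $\|\Phi(0,\cdot)\|\le C$. Adding the functions $\Phi$ for the two signs, we find a point $x$ with
\[
|x-x_0|\le1/\lambda,\qquad E[\exp(|I(x)|/\eps)]\le C\lambda^{N/2}.
\]
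This implies $\|I(x)\|_{L^p}\le C\eps\log\lambda$. The It\^o form of the integral and the Lipschitz dependence of $X$ on its initial value give $\|I(x)-I(x_0)\|_{L^p}\le C\|F\|_{C^2}/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:patch}]
Let $p_j(z)=\sum_lc_{j,l}z^l$ be the polynomial for $n_0=2^j$, and fix $j_0$ with $2^{j_0}\ge K$. For $j\ge j_0$ the interval $[2^{j+1},2^{j+2}]$ contains $K+1$ integers $n$ at mutual distance at least $2^j/K$. At the corresponding points $1/n$ we have $|p_{j+1}-p_j|\le2A2^{-j\beta}$ and $|p_j|\le2A$. Lagrange interpolation gives
\[
|c_{j+1,l}-c_{j,l}|\le CA\,2^{j(l-\beta)},\qquad|c_{j_0,l}|\le CA .
\]
For $l<\beta$ the coefficients $c_{j,l}$ converge to a limit $c_l$ with $|c_l|\le CA$ and $|c_{j,l}-c_l|\le CA2^{j(l-\beta)}$. For $l>\beta$, summation from $j_0$ gives $|c_{j,l}|\le CA2^{j(l-\beta)}$. Inserting these bounds into $p_j(1/n)$ proves the claim for $2^j\le n<2^{j+1}$, $j\ge j_0$. For $n<2^{j_0}$ it is trivial.
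\end{proof}

\end{document}
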